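# Composition and complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equational theory of binary relations is undecidable as soon as composition, union and complement are available, and it becomes decidable when either composition or complement is removed. Nakamura asked what happens when union is removed.

We show that the resulting theory is decidable in linear time. Every valid equation follows from the associativity of composition and the law of double complement. Any other equation fails on a set whose size is linear in that of the equation, so that validity and finite validity coincide.

The same two operations make sense for formal languages, and there the answer is the opposite one. Concatenation and complement suffice to define the ideal generated by a language of non-empty words. We use this to prove that their equational theory is $\Pi^0_1$-complete, even with a fixed alphabet and a fixed number of variables. This was previously known in the presence of union and constants.

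## 1. Introduction

Take the binary relations on a set, with the operations of composition ($\cdot$), complement ($\overline{\,\cdot\,}$), union ($\cup$) and converse ($\cdot^\smile$), and the identity and full relations ($1$ and $\top$). This is Tarski's calculus of relations [10]. Composition has a De Morgan dual, the *relative sum*
$$a\dagger b \;:=\; \overline{\overline a\cdot\overline b}.$$
We write $\mathrm{Rel}\models t=u$ when an equation holds for all relations on all sets, and similarly for inclusions. Here are three examples.
$$\mathrm{Rel}\models\; a\cdot(b\dagger c)\;\le\;(a\cdot b)\dagger c \tag{1.1}$$
$$\mathrm{Rel}\models\; a\cdot\overline{a^\smile\cdot\overline{a\cdot b}}\;=\;a\cdot b \tag{1.2}$$
$$\mathrm{Rel}\models\; a\cdot\top\cdot a\cdot\top\;=\;a\cdot\top \tag{1.3}$$

Whether valid equations can be recognised depends on the operations one keeps.

- The *full calculus* is undecidable [11]. Nakamura [7] proved that composition, union and complement are enough for this, with a single variable, and also when only finite sets are considered.
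- The *positive calculus*, without complement, is decidable by the work of Andréka and Bredikhin [1]. Laws (1.2) and (1.3) illustrate the two sides of this boundary: only the second one is positive.
- The *Boolean part*, without composition, is decidable as well (see the conclusion of [7]).
- *Composition and complement* alone give the complemented semigroups of relations. Hirsch, Jackson and Šemrl [4] answered a question of Schein by showing that one cannot decide whether a finite algebra is isomorphic to such a semigroup. The status of their equational theory is left open in [7], for validity as well as finite validity, and for any number of variables.

This paper is about the last fragment. Its terms can also be interpreted as languages, with concatenation as product; we write $\mathrm{Lang}\models t=u$ for the corresponding notion of validity. Nakamura [8] showed that language validity is $\Pi^0_1$-complete when union and constants are available too. We determine both theories.

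1. An equation in composition and complement is valid in $\mathrm{Rel}$ if and only if it follows from the two laws
$$a\cdot(b\cdot c)=(a\cdot b)\cdot c,\qquad\qquad \overline{\overline a}=a. \tag{1.4}$$
Otherwise it fails on $2n+1$ points, where $n$ is the number of variable occurrences in its shorter side (Theorem 4.2). This answers the question from [7].
2. The free algebra for these two laws is an algebra of relations on a countable set (Theorem 4.3).
3. Validity in $\mathrm{Lang}$ of equations in concatenation and complement is $\Pi^0_1$-complete (Theorem 9.2).

The laws (1.4) hold for languages. Thus the theory of relations is contained in that of languages, while the first is decidable in linear time and the second has no effective axiomatisation. We now sketch the two arguments.

### 1.1. Rows

The *row* of a relation at a point is the set of successors of that point. A row of $t\cdot u$ is a union of rows of $u$, and a row of $t\dagger u$ is an intersection of rows of $u$. In the first case, a single row of $u$ is selected when the row of $t$ is a singleton. In the second case, the same happens when the row of $t$ is the complement of a singleton. So we can move a token along a term, from left to right, spending one point for each variable occurrence.

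To detect bracketing, we use two tokens. Let $S=\{0,0',1,x,y,y'\}$ and give $a$ the following rows.

| point | $0$ | $0'$ | $1$ | $y$ | $y'$ | $x$ |
|---|---|---|---|---|---|---|
| row of $a$ | $\emptyset$ | $\emptyset$ | $S$ | $S\setminus\{0\}$ | $S\setminus\{0'\}$ | $\{y,y'\}$ |

The rows of $a\dagger a$ at $y$ and $y'$ are empty, hence so is the row of $a\cdot(a\dagger a)$ at $x$. On the other hand, the rows of $a$ at $y$ and $y'$ cover $S$, so the row of $(a\cdot a)\dagger a$ at $x$ is full. Inclusion (1.1) is therefore strict. We shall see that a copy of this configuration detects every difference in bracketing.

### 1.2. Ideals

This construction has no counterpart for languages, where one of $a$ and $\overline a$ always contains the empty word $\varepsilon$. In fact, whenever $\varepsilon\notin t$ we have
$$\Sigma^*\,t\,\Sigma^*\;=\;\overline t\cdot t\cdot\overline{t\cdot t}\cdot\overline t\cdot\overline t .$$
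So we can say that a word contains a certain factor, although neither union nor $\Sigma^*$ is in the signature. This identity has two further uses. An ideal absorbs every factor containing $\varepsilon$, which lets us neutralise unwanted interpretations. Moreover, the identity survives when its first factor $\overline t$ is enlarged, which lets us turn an inclusion into an equation.

### 1.3. Jumps

Inside a given word, a variable defines a monotone map on positions: jump to the end of its next occurrence. By forbidding a suitable factor, we can require two sequences of jumps to land at the same position. Finitely many requirements of this kind force the word to spell out the computation of a Turing machine, and they can be met in a finite word only if the machine halts.

### Outline

Section 2 introduces terms and their normal forms. Sections 3 and 4 deal with relations: we first show how to prescribe rows, and then how to separate normal forms.

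The next four sections deal with languages, and do not depend on the previous two. We define ideals in Section 5 and jumps in Section 6. We encode machines in Section 7, and we turn this encoding into a single equation in Section 8. Section 9 collects the complexity results and Section 10 discusses related work.

## 2. Terms and expressions

We let $a,b,\dots$ range over a countable set of variables. *Terms* are generated by the grammar
$$t,u\;::=\;a\;\mid\; t\cdot u\;\mid\;\overline t ,$$
and $t\dagger u$ abbreviates $\overline{\overline t\cdot\overline u}$. The *size* $|t|$ is the number of variable occurrences in $t$.

**Definition 2.1 (Validity).** A *relational interpretation* on a non-empty set $S$ maps variables to subsets of $S\times S$. Product is then relational composition, and complement is taken in $S\times S$. A *language interpretation* over a finite alphabet $\Sigma$ maps variables to subsets of $\Sigma^*$. Product is then concatenation, and complement is taken in $\Sigma^*$. We write $\mathrm{Rel}\models t=u$ (resp. $\mathrm{Lang}\models t=u$) if $t$ and $u$ have the same value under all relational (resp. language) interpretations.

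Once an interpretation is fixed, we do not distinguish a term from its value.

We write $t\equiv u$ when $t=u$ is an equational consequence of (1.4). This congruence is sound in both kinds of models and preserves size. It entails the associativity of $\dagger$, as well as the laws $\overline{t\cdot u}\equiv\overline t\dagger\overline u$ and $\overline{t\dagger u}\equiv\overline t\cdot\overline u$.

**Definition 2.2 (Expression).** A *literal* is a variable or the complement of a variable. An *expression* is a binary tree with literals at the leaves and $\cdot$ or $\dagger$ at the inner nodes. It is *normal* if it has no subexpression of the form $t\cdot(u\cdot v)$ or $t\dagger(u\dagger v)$.

We read expressions as terms in the obvious way. The *dual* of an expression is obtained by exchanging $\cdot$ with $\dagger$ and each literal with its opposite. It denotes the complement, and it is normal if the expression is.

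**Lemma 2.3.** *From a term $t$, one can compute in linear time a normal expression $\mathrm{nf}(t)\equiv t$.*

*Proof.* A first traversal pushes complements to the leaves, by keeping track of the parity of their number. A second one brackets each maximal product and each maximal relative sum to the left. ∎

We will take expressions apart along their leftmost branch. A *context* $G$ is a possibly empty sequence of operations applied on the right:
$$G[t]=(\cdots((t\circ_1 v_1)\circ_2 v_2)\cdots)\circ_k v_k ,$$
where each $\circ_i$ is $\cdot$ or $\dagger$ and each $v_i$ is an expression.

**Definition 2.4 (Head and tail).** The *head* of an expression is its leftmost literal. An expression $t$ which is not a literal can be written uniquely as $G[\ell\circ t_1]$, where $\ell$ is its head. We call $\circ$ its *head operator* and $G[t_1]$ its *tail*.

The tail of $t$ has size $|t|-1$, and it is normal if $t$ is. An expression is not determined by its head, head operator and tail: the two sides of (1.1) agree on all three. The following lemma says that this example is typical.

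**Lemma 2.5.** *Let $t,u$ be distinct normal expressions with the same head $\ell$, the same tail, and head operator $\cdot$. Up to exchanging $t$ and $u$, there are contexts $G,H$ and expressions $r,v$ such that*
$$t\equiv G\big[H[(\ell\cdot r)\dagger v]\big]\qquad\text{and}\qquad u= G\big[\ell\cdot H[r\dagger v]\big].$$

*Proof.* Write $t=G'[\ell\cdot t_1]$ and $u=G[\ell\cdot u_1]$. Both $t_1$ and $u_1$ are rooted on the leftmost branch of the common tail, at different nodes since $t\neq u$. We may assume that $t_1$ is the lower one. Then there is a non-empty context $K$ with $u_1=K[t_1]$ and $t=G[K[\ell\cdot t_1]]$.

As $u$ is normal, $u_1$ is not a product, so $K$ contains a relative sum. We cut $K$ at the innermost one: $K[-]=H[K_0[-]\dagger v]$, where $K_0$ consists of products only. Set $r=K_0[t_1]$. By associativity $K_0[\ell\cdot t_1]\equiv\ell\cdot r$, and both claims follow. ∎

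## 3. Rows

We fix a set $S$ containing two distinct points $0$ and $1$. Given a relational interpretation on $S$, the *row* of $t$ at $x$ is $\rho_t(x)=\{z\mid (x,z)\in t\}$. Unfolding the definitions, we get
$$\rho_{t\cdot u}(x)=\bigcup_{y\in\rho_t(x)}\rho_u(y),\qquad\qquad \rho_{t\dagger u}(x)=\bigcap_{y\notin\rho_t(x)}\rho_u(y), \tag{3.1}$$
where an empty intersection is $S$. In particular, for every context $G$,
$$\rho_t(x)=\rho_u(y)\quad\text{implies}\quad\rho_{G[t]}(x)=\rho_{G[u]}(y). \tag{3.2}$$

In this section and the next one, we only build interpretations such that $\rho_a(0)=\emptyset$ and $\rho_a(1)=S$ for all variables $a$. We call the rows $\emptyset$ and $S$ *trivial*.

**Lemma 3.1.** *Let $t$ be an expression with head $\ell$, and let $x\in S$.*

1. *If $\rho_\ell(x)$ is trivial, then $\rho_t(x)=\rho_\ell(x)$. In particular, one of $\rho_t(0)$ and $\rho_t(1)$ is $\emptyset$ and the other one is $S$.*
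2. *If $\rho_t(x)$ is trivial, then $\rho_{G[t]}(x)=\rho_t(x)$ for every context $G$.*

*Proof.* Suppose that an expression $v$ has both an empty row and a full row. The union of all its rows is then $S$, and their intersection is $\emptyset$. By (3.1), if $\rho_u(x)$ is trivial then $\rho_{u\cdot v}(x)=\rho_{u\dagger v}(x)=\rho_u(x)$.

The first item follows by induction on $t$: when $t=u\circ v$, the induction hypothesis for $v$ at the points $0$ and $1$ supplies the two rows needed above. The second item then follows by induction on $G$. ∎

Interpretations will be constructed one point at a time.

**Definition 3.2 (Forcing).** A *partial interpretation* specifies the rows of all variables at some points, which are called *used*. The other points are *free*. The points $0$ and $1$ are always used, with the rows given above. A statement about rows is *forced* if it holds in every interpretation extending the partial one.

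A forced statement remains forced when more points get used. Whenever we use a point, the rows we do not mention are taken to be empty. To use a point as a *copy* of $p\in\{0,1\}$ is to give it the same rows of variables as $p$. By Lemma 3.1, it then has the same rows as $p$ for all expressions.

**Lemma 3.3.** *Let $t$ be an expression and let $A\subseteq S$. If at least $|t|$ points are free, then one can use $|t|$ of them so as to force $\rho_t(x)=A$ for some point $x$.*

*Proof.* We proceed by induction on $t$, for all $A$. If $t$ is a literal, we take a free point $x$ and give the underlying variable the row $A$ or $S\setminus A$ at $x$.

If $t=u\cdot v$, we first force $\rho_v(y)=A$ for some $y$, and then $\rho_u(x)=\{y\}$ for some $x$. If $t=u\dagger v$, we do the same with $S\setminus\{y\}$ in place of $\{y\}$. In both cases (3.1) gives $\rho_t(x)=\rho_v(y)=A$. ∎

## 4. Separating terms

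**Proposition 4.1.** *Let $t,u$ be distinct normal expressions and let $n=\min(|t|,|u|)$. If at least $2n-1$ points are free, then one can use at most $2n-1$ of them so as to force $\rho_t(x)\neq\rho_u(x)$ for some point $x$.*

*Proof.* We argue by induction on $n$.

*Case 1: the heads $\ell$ and $\ell'$ of $t$ and $u$ differ.* We use one point $x$, with $\rho_\ell(x)=S$ and $\rho_{\ell'}(x)=\emptyset$. This is possible whether $\ell$ and $\ell'$ are opposite or involve distinct variables. By Lemma 3.1, $\rho_t(x)=S$ and $\rho_u(x)=\emptyset$.

From now on $t$ and $u$ have the same head $\ell$, so they are not both literals. Exchanging them and passing to duals if necessary, we may assume that $t=G[\ell\cdot t_1]$.

*Case 2: $u=\ell$.* Let $p\in\{0,1\}$ be such that $\rho_{t_1}(p)=S$. We use one point $x$, with $\rho_\ell(x)=\{p\}$. Then $\rho_{\ell\cdot t_1}(x)=S$, whence $\rho_t(x)=S\neq\{p\}=\rho_u(x)$.

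*Case 3: $u=G'[\ell\dagger u_1]$.* Here $n\geq2$, so we may use two points. With $p$ as in Case 2, we use a copy $p'$ of $p$, and a point $x$ with $\rho_\ell(x)=\{p'\}$. As before, $\rho_t(x)=S$. Both $0$ and $1$ lie outside $\rho_\ell(x)$, and $u_1$ has an empty row at one of them. Thus $\rho_{\ell\dagger u_1}(x)=\emptyset$, and $\rho_u(x)=\emptyset$.

*Case 4: $u=G'[\ell\cdot u_1]$ and the tails differ.* By induction, with at most $2n-3$ points we can force $\rho_{G[t_1]}(y)\neq\rho_{G'[u_1]}(y)$ for some $y$. We use one more point $x$, with $\rho_\ell(x)=\{y\}$. By (3.1) and (3.2), the rows of $t$ and $u$ at $x$ are the rows of their tails at $y$.

*Case 5: $u=G'[\ell\cdot u_1]$ and the tails are equal.* Then $|t|=|u|=n$. We rename things according to Lemma 2.5, so that
$$t\equiv G\big[H[(\ell\cdot r)\dagger v]\big],\qquad u=G\big[\ell\cdot H[r\dagger v]\big],\qquad |r|\le n-2 .$$
Let $p\in\{0,1\}$ be such that $\rho_v(p)=\emptyset$, and use a copy $p'$ of $p$. With two applications of Lemma 3.3, we force
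$$\rho_r(y)=S\setminus\{p\}\qquad\text{and}\qquad\rho_r(y')=S\setminus\{p'\}$$
for some points $y,y'$. Lastly we use a point $x$ with $\rho_\ell(x)=\{y,y'\}$. This makes $2|r|+2\le 2n-2$ points in total.

Since $p\neq p'$, we have $\rho_{\ell\cdot r}(x)=S$, so $\rho_t(x)=S$ by Lemma 3.1. On the other hand, the rows of $r\dagger v$ at $y$ and $y'$ are $\rho_v(p)$ and $\rho_v(p')$, which are empty. By Lemma 3.1, the rows of $H[r\dagger v]$ at $y$ and $y'$ are empty too. Hence so is the row of $\ell\cdot H[r\dagger v]$ at $x$, and $\rho_u(x)=\emptyset$. ∎

We obtain the characterisation stated in the Introduction.

**Theorem 4.2.** *Let $t,u$ be terms and let $n=\min(|t|,|u|)$. The following are equivalent:*

1. *$t\equiv u$;*
2. *$\mathrm{Rel}\models t=u$;*
3. *$t=u$ holds for all relations on finite sets;*
4. *$t=u$ holds for all relations on a set with $2n+1$ elements;*
5. *$\mathrm{nf}(t)=\mathrm{nf}(u)$.*

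*Proof.* The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ are clear, and $5\Rightarrow1$ is Lemma 2.3. If the normal forms differ, we apply Proposition 4.1 to a set consisting of $0$, $1$ and $2n-1$ free points. Any extension of the resulting partial interpretation refutes $t=u$. This proves $4\Rightarrow5$. ∎

On an infinite set, all equations can be refuted at once.

**Theorem 4.3.** *There is a relational interpretation on $\mathbb N$ under which two terms $t,u$ have the same value only if $t\equiv u$. Thus the free algebras for (1.4) with at most countably many generators are algebras of binary relations.*

*Proof.* Enumerate the pairs of distinct normal expressions and apply Proposition 4.1 to each of them in turn. Every step uses finitely many points and preserves what was forced earlier. It remains to give empty rows to the points that are never used. ∎

## 5. Ideals

We now turn to languages. A language is *$\varepsilon$-free* if it does not contain the empty word. A word $w$ belongs to $t_1\dagger\cdots\dagger t_k$ if and only if every factorisation $w=w_1\cdots w_k$, with empty pieces allowed, satisfies $w_i\in t_i$ for some $i$. We will use the following consequences freely.

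- The language $t\dagger u$ contains $\varepsilon$ if and only if $t$ or $u$ does.
- If $u$ is $\varepsilon$-free, then $t\dagger u\subseteq t$ and $u\dagger t\subseteq t$.

A straightforward induction also shows that language interpretations are *local*: whether $w\in t$ depends only on which factors of $w$ belong to the variables of $t$.

**Definition 5.1.** For a term $t$, we set
$$N(t)=\overline{t\cdot t}\cdot\overline t\cdot\overline t,\qquad I(t)=\overline t\cdot t\cdot N(t),\qquad J(t)=\overline{I(t)} .$$

**Lemma 5.2.** *If $t$ is $\varepsilon$-free and $L\supseteq\overline t$, then $L\cdot t\cdot N(t)=\Sigma^*t\,\Sigma^*$. In particular, $I(t)$ is the set of words with a factor in $t$, and $J(t)$ is the set of words without such a factor.*

*Proof.* It suffices to prove that $\Sigma^*t\,\Sigma^*\subseteq I(t)$. Note that $\varepsilon$ belongs to $\overline t$ and to $\overline{t\cdot t}$, and that every letter belongs to $\overline{t\cdot t}$.

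Let $w$ have a factor in $t$. Write $w=w'w''$, where $w'$ is the longest prefix of $w$ in $\Sigma^*t$. By maximality, $w''\in\overline t$. So it remains to show that
$$w'\in\overline t\cdot t\cdot\overline{t\cdot t}\cdot\overline t .$$
If $w'\in t$, this is clear. If no prefix of $w'$ is in $t$, then $w'\in\overline t\cdot t$, which suffices too.

Otherwise write $w'=w_1\,\alpha\,w_2$, where $w_1$ is the longest prefix of $w'$ in $t$ and $\alpha$ is a letter. Then $w_1\alpha\in\overline t$. If $w_2\in t$, we get $w'\in\overline t\cdot t$. If $w_2\notin t$, we use the factorisation $\varepsilon\cdot w_1\cdot\alpha\cdot w_2$. ∎

**Example 5.3.** The term $o=a\cdot\overline a$ is $\varepsilon$-free under every interpretation. Hence $I(o)$ is an ideal and $\varepsilon\in\overline o$, so that
$$\mathrm{Lang}\models\;\overline o\cdot I(o)=I(o).$$
The two sides have different sizes. By Theorem 4.2, this equation is not valid in $\mathrm{Rel}$.

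## 6. Jumps

An interpretation is *proper* if the variables under consideration are all $\varepsilon$-free. In this section we fix a proper interpretation and a word $w$ of length $n$.

The *positions* of $w$ are $0,\dots,n$, and $w[i,j]$ is the factor between positions $i\le j$. An *occurrence* of a term $t$ is a pair $(i,j)$ with $w[i,j]\in t$. It *starts* at $i$ and *ends* at $j$.

**Definition 6.1 (Jump).** For a variable $a$ and a position $i$, let $i.a$ be the least end of an occurrence of $a$ that starts at $i$ or later. We set $i.a=\infty$ if there is no such occurrence, and $\infty.a=\infty$. For a non-empty sequence of variables $U=a_1\dots a_k$, we set
$$i.U=(\cdots(i.a_1)\cdots).a_k\qquad\text{and}\qquad\langle U\rangle=I(a_1)\cdots I(a_k).$$

The map $i\mapsto i.a$ is monotone, and $i<i.a$ for every position $i$. By Lemma 5.2, $w[i,j]\in I(a)$ if and only if $i.a\le j$. Using monotonicity, we deduce
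$$w[i,j]\in\langle U\rangle\quad\text{if and only if}\quad i.U\le j. \tag{6.1}$$

To compare two sequences of jumps, we would like to forbid the intersection of $\overline{\langle U\rangle}$ and $\langle V\rangle$. We have no intersection, but the following term is close enough.

**Definition 6.2 (Fault).** For a term $x$ and non-empty sequences of variables $U,V$, we set
$$D(x,U,V)=\big(x\cdot\overline{\langle U\rangle}\big)\dagger\langle V\rangle .$$

This term is $\varepsilon$-free whenever $x$ is.

**Lemma 6.3.** *Assume that $x$ is $\varepsilon$-free.*

1. *If $D(x,U,V)$ has no occurrence in $w$, then $p.U\le p.V$ for every end $p$ of an occurrence of $x$.*
2. *Suppose that no two occurrences of $x$ have the same start, and that $p.U\le(p-1).V$ for every end $p$ of an occurrence of $x$. Then $D(x,U,V)$ has no occurrence in $w$.*

*Proof.* For the first item, let $(i,p)$ be an occurrence of $x$ with $p.V<p.U$, and let $k=p.V$. We check that $(i,k)$ is an occurrence of $D(x,U,V)$. Take a position $j$ between $i$ and $k$.

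- If $j\ge p$, then $j<p.U$, so $w[i,j]\in x\cdot\overline{\langle U\rangle}$ by (6.1).
- If $j<p$, then $j.V\le p.V=k$, so $w[j,k]\in\langle V\rangle$.

For the second item, suppose that $(i,k)$ is an occurrence of $D(x,U,V)$. Since $\langle V\rangle$ is $\varepsilon$-free, we have $w[i,k]\in x\cdot\overline{\langle U\rangle}$. So there is an occurrence $(i,p)$ of $x$ with $i<p\le k<p.U$.

This is the only occurrence of $x$ starting at $i$, hence $w[i,p-1]\notin x\cdot\overline{\langle U\rangle}$. Splitting $w[i,k]$ at $p-1$, we must then have $w[p-1,k]\in\langle V\rangle$. Therefore $(p-1).V\le k<p.U$, a contradiction. ∎

**Definition 6.4 (Rule).** A *rule* $x\vdash U=V$ consists of a term $x$, its *trigger*, and two non-empty sequences of variables. It *holds* in $w$ if $p.U=p.V$, possibly with both sides infinite, for every end $p$ of an occurrence of $x$. Its *faults* are the terms $D(x,U,V)$ and $D(x,V,U)$.

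By Lemma 6.3, a rule with an $\varepsilon$-free trigger holds in every word where its faults do not occur.

## 7. From machines to rules

### 7.1. Computations as sequences

We fix a deterministic Turing machine $M$ whose halting problem is $\Sigma^0_1$-complete. We assume that its tape is infinite to the right, that it never leaves the tape, and that its initial state is not halting.

Let $A$ consist of the tape symbols, the pairs made of a state and a tape symbol, and a separator $\#$. A pair whose state is halting is called a *halting symbol*.

Given a non-empty input, let $C_0$ be the initial configuration: the input followed by one blank $\square$, with the head on the first cell. Let $C_i$ be the configuration at time $i$, written on $|C_0|+i$ cells.

A *window* is a word $\alpha\beta\gamma\in A^3$. We define a map $P$ from windows to words of length one or two.

- If $\beta=\#$, then $P(\alpha\beta\gamma)=\square\#$.
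- Otherwise, $P(\alpha\beta\gamma)$ is the next content of a cell holding $\beta$, with neighbours $\alpha$ and $\gamma$. Where this does not determine a value, we choose an arbitrary symbol.

Let $s_0\dots s_{d-1}=\#C_0\#$, so that $d\geq4$. This word extends uniquely to an infinite sequence satisfying
$$s_0s_1s_2\dots\;=\;s_0\dots s_{d-1}\;P(W_0)\,P(W_1)\,P(W_2)\cdots,\qquad\text{where } W_k=s_ks_{k+1}s_{k+2}.$$
Set $\lambda_0=d$ and $\lambda_{k+1}=\lambda_k+|P(W_k)|$. Then
$$\lambda_k\ge k+4\qquad\text{and}\qquad P(W_k)=s_{\lambda_k}\dots s_{\lambda_{k+1}-1}. \tag{7.1}$$
For as long as the machine runs, this sequence reads $\#C_0\#C_1\#C_2\cdots$. It thus contains a halting symbol if and only if $M$ halts on the given input.

### 7.2. The rules

We use a variable $a_\alpha$ for each $\alpha\in A$, and four more variables. Informally, $b$ marks the beginning of the sequence, $h$ marks its end, $g$ jumps over one symbol, and $f$ jumps from a window to the place where its image is written.

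The *initial rules* are the following.
$$\begin{aligned}
b&\vdash\; g^j a_{s_j}=g^{j+1}\qquad(0\le j<d) &&\text{(R1)}\\
b&\vdash\; g^3f=g^d &&\text{(R2)}\\
b&\vdash\; g^3h=h &&\text{(R3)}
\end{aligned}$$
For each window $W=\alpha\beta\gamma$ without halting symbols, we define the trigger
$$x_W=a_\alpha\cdot J(g)\cdot a_\beta\cdot J(g)\cdot a_\gamma .$$
Writing $P(W)=\pi_1\dots\pi_e$, we add the following *window rules*.
$$\begin{aligned}
x_W&\vdash\; fg^{j-1}a_{\pi_j}=fg^{j}\qquad(1\le j\le e) &&\text{(R4)}\\
x_W&\vdash\; gf=fg^{e} &&\text{(R5)}\\
x_W&\vdash\; gh=h &&\text{(R6)}
\end{aligned}$$

Let $D_1,\dots,D_K$ be the faults of all these rules, and let $X=\langle bh\rangle$. Under a proper interpretation, all triggers and all faults are $\varepsilon$-free, and $X$ is an $\varepsilon$-free ideal. We call a word *faultless* if it has no factor in any of the $D_i$.

**Proposition 7.1.** *If $M$ does not halt, then under every proper interpretation, no word of $X$ is faultless.*

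*Proof.* Suppose that $w\in X$ is faultless. By Lemma 6.3, all rules hold in $w$. Let $p_0=0.b$ and $p_{k+1}=p_k.g$. Since $w\in\langle bh\rangle$, both $p_0$ and $p_0.h$ are finite, and $p_0$ is the end of an occurrence of $b$.

We prove the following by induction on $k$:

- (a) $p_{k+3}.h=p_0.h$;
- (b) $p_{k+3}.f=p_{\lambda_k}$;
- (c) $p_j.a_{s_j}=p_{j+1}$ for all $j<\lambda_k$.

For $k=0$, these are the rules (R3), (R2) and (R1) at $p_0$.

Assume that they hold for $k$. By (a), $p_{k+3}$ is finite. Let $j\in\{k,k+1,k+2\}$. By (c) and (7.1), $a_{s_j}$ has an occurrence $(r_j,p_{j+1})$ with $p_j\le r_j<p_{j+1}$. As $r_j<p_j.g$, the factor $w[p_j,r_j]$ is in $J(g)$.

The window $W_k$ contains no halting symbol, because $M$ does not halt. We have just shown that $(r_k,p_{k+3})$ is an occurrence of $x_{W_k}$. So the rules of $W_k$ apply at $p_{k+3}$. With $e=|P(W_k)|$, they give
$$\begin{aligned}
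p_{k+4}.h&=p_{k+3}.h=p_0.h &&\text{by (R6),}\\
p_{k+4}.f&=p_{\lambda_k}.g^e=p_{\lambda_{k+1}} &&\text{by (R5),}\\
p_j.a_{s_j}&=p_{j+1}\quad\text{for }\lambda_k\le j<\lambda_{k+1} &&\text{by (R4) and (7.1).}
\end{aligned}$$
This completes the induction.

By (a), all the $p_k$ are finite. They form a strictly increasing sequence of positions in a finite word, which is absurd. ∎

**Proposition 7.2.** *If $M$ halts, then there is a proper interpretation in finite languages over $\{0,1\}$ under which $X$ contains a faultless word.*

*Proof.* Let $s_N$ be the first halting symbol of the sequence; we have $N\ge4$. Choose pairwise distinct *blocks* $B,B_0,\dots,B_{N+1}$ of the form $01^j0$ with $j\ge1$, and let
$$w=B\,B_0B_1\cdots B_{N+1}.$$
Each block occurs exactly once in $w$. For $0\le k\le N+1$, let $c_k$ be the position where $B_k$ starts. Let $c_{N+2}$ be the last position, and let $c_k=\infty$ for $k>N+2$.

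We interpret the variables as follows, with block indices ranging over $0,\dots,N+1$:
$$b=\{B\},\qquad h=\{B_{N+1}\},\qquad g=\{B_0,\dots,B_{N+1}\},\qquad a_\alpha=\{B_k\mid s_k=\alpha\},$$
$$f=\{B_{k+3}\cdots B_{\lambda_k-1}\mid k\geq 0,\ \lambda_k\le N+2\}.$$
The words in $f$ are non-empty by (7.1), so this interpretation is proper. Clearly $w\in X$. Since $(\lambda_k)$ is increasing, we have for all $k\ge0$
$$c_k.g=c_k.a_{s_k}=c_{k+1},\qquad\qquad c_{k+3}.f=c_{\lambda_k}. \tag{7.2}$$
Moreover,
$$c_k.h=c_{N+2}\qquad\text{for }k\le N+1. \tag{7.3}$$

We first check that the rules hold. The only occurrence of $b$ ends at $c_0$, where (R1) to (R3) follow from (7.2) and (7.3).

Now consider an occurrence of a trigger $x_W$. A non-empty factor between two of the positions $c_k$ contains a word of $g$, so it is not in $J(g)$. Hence this occurrence consists of three consecutive blocks: it has the form $(c_k,c_{k+3})$, with $k+2\le N+1$ and $W=W_k$. As $W$ contains no halting symbol, we even have $k+2<N$. At $c_{k+3}$, the rules (R4) and (R5) follow from (7.1) and (7.2). Rule (R6) follows from (7.3), since $k+4\le N+1$.

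It remains to apply the second item of Lemma 6.3. We have seen that an occurrence of a trigger is determined by its start, and that its end $p$ is the end of a block. No occurrence of a variable starts at $p-1$, so $(p-1).U=p.U$ for every non-empty sequence $U$. Since the rules hold, the lemma applies to each of their faults, and $w$ is faultless. ∎

## 8. From rules to equations

Propositions 7.1 and 7.2 reduce non-halting to a property which still involves a conjunction of conditions, an inclusion, and a restriction to proper interpretations. We remove these three features in turn.

We take three new variables $m$, $q$ and $y$. Let $v_1,\dots,v_L$ list the variables of Section 7 together with $m$ and $q$. From now on, an interpretation is proper when $v_1,\dots,v_L$ are $\varepsilon$-free; nothing is required of $y$.

### 8.1. A single inclusion

Define
$$u=\Big(\big(m\cdot J(D_1)\big)\dagger\cdots\dagger\big(m\cdot J(D_K)\big)\Big)\cdot q,\qquad\qquad t=m\cdot\overline X\cdot q .$$

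**Lemma 8.1.** *If $M$ does not halt, then $u\subseteq t$ under every proper interpretation.*

*Proof.* Write a word of $u$ as $w'w''$, with $w'$ in the relative sum and $w''\in q$. All summands are $\varepsilon$-free, so $w'$ belongs to each of them. Thus for every $i$ we have $w'=w'_iw_i$, with $w'_i\in m$ and $w_i\in J(D_i)$.

Let $w_j$ be the shortest of the $w_i$. It is a suffix of all the others, so it is faultless. By Proposition 7.1 we get $w_j\notin X$, whence $w'_j\,w_j\,w''\in t$. ∎

### 8.2. An equation for proper interpretations

Define
$$E=\overline u\cdot t\cdot N(t),\qquad\qquad F=\overline t\cdot t\cdot N(t).$$

**Lemma 8.2.** *If $M$ does not halt, then $E=F$ under every proper interpretation.*

*Proof.* The term $t$ is $\varepsilon$-free, and $\overline u\supseteq\overline t$ by Lemma 8.1. By Lemma 5.2, both $E$ and $F$ are equal to $\Sigma^*t\,\Sigma^*$. ∎

### 8.3. An equation for all interpretations

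Let $o=y\cdot\overline y$, which is always $\varepsilon$-free, and let
$$Y=(\overline o\cdot v_1)\dagger\cdots\dagger(\overline o\cdot v_L).$$
The term $Y$ is $\varepsilon$-free exactly when the interpretation is proper. Our final equation is
$$(E\dagger Y)\cdot I(o)\;=\;(F\dagger Y)\cdot I(o). \tag{8.1}$$

**Proposition 8.3.** *If $M$ does not halt, then (8.1) is valid in $\mathrm{Lang}$. If $M$ halts, then (8.1) fails for some interpretation in finite languages over six letters.*

*Proof.* Suppose that $M$ does not halt. Under a proper interpretation, (8.1) follows from Lemma 8.2. Under any other interpretation, $\varepsilon$ belongs to $Y$, hence to $E\dagger Y$ and to $F\dagger Y$. As $I(o)$ is an ideal, both sides of (8.1) are then equal to $I(o)$.

Suppose now that $M$ halts. Take the interpretation and the word $w$ from Proposition 7.2, and add four letters $\mu,\kappa,\zeta,\upsilon$ to the alphabet. We add the one-letter word $\zeta$ to the language of every variable from Section 7, and we set
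$$m=\{\mu,\zeta\},\qquad q=\{\kappa,\zeta\},\qquad y=\{\upsilon\}.$$
This interpretation is proper. By locality, $w$ is still a faultless word of $X$. The language $o$ contains $\upsilon$, and all its words begin with $\upsilon$. So $I(o)$ is the set of words containing $\upsilon$. Consider the word
$$z=\mu\,w\,\kappa\,\mu\,\zeta .$$
We establish three facts about it.

*(i) The only occurrence of $t$ in $z$ is the suffix $\mu\zeta$.* This suffix is in $t$ because $\varepsilon\notin X$. Any other occurrence would begin with the first $\mu$ and finish with $\kappa$ or $\zeta$. The factor in between would contain $w$, so it would belong to the ideal $X$, which the definition of $t$ excludes.

*(ii) The prefix $\mu w\kappa$ belongs to $u$.* In any factorisation of $\mu w$ into $K$ pieces, the first non-empty piece consists of $\mu$ followed by a prefix of $w$. This prefix is faultless, so the piece is in $m\cdot J(D_i)$ for every $i$. Hence $\mu w$ is in the relative sum that defines $u$.

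*(iii) Every non-empty suffix of $z$ belongs to $Y$.* In any factorisation of such a suffix into $L$ pieces, the last non-empty piece ends with $\zeta$ and does not contain $\upsilon$. So it is in $\overline o\cdot v_i$ for every $i$.

By (i) and Lemma 5.2, we have $z\in F$. Together with (iii), this gives $z\in F\dagger Y$. Thus $z\upsilon$ belongs to the right-hand side of (8.1).

If $z\upsilon$ also belonged to the left-hand side, then some prefix of $z$ would be in $E\dagger Y$, hence in $E$ since $Y$ is $\varepsilon$-free. This prefix would contain an occurrence of $t$ such that the whole part before it lies in $\overline u$. This contradicts (i) and (ii). ∎

## 9. Complexity

For relations, Theorem 4.2 reduces validity to the comparison of two normal forms, which Lemma 2.3 computes.

**Theorem 9.1.** *For equations in composition and complement of binary relations, validity and finite validity coincide, and they are decidable in linear time.*

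For languages, we conclude with the reduction from the last two sections.

**Theorem 9.2.** *Validity in $\mathrm{Lang}$ of equations in concatenation and complement is $\Pi^0_1$-complete, already for some fixed number of variables. This remains true over any fixed alphabet with at least six letters, and when the variables range over regular, star-free or finite languages only.*

*Proof.* By locality, an equation that fails at a word $w$ still fails when each variable is restricted to the factors of $w$. Counter-examples can thus be enumerated, and all these problems are in $\Pi^0_1$.

For hardness, the equation (8.1) is computable from the input of $M$, and its set of variables depends only on $M$. By Proposition 8.3, it is valid, in any of the above senses, if and only if $M$ does not halt on this input. ∎

In particular, no recursively enumerable set of equations axiomatises the theory of languages. The table below puts the two theorems next to the previous results.

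| Models | Operations | Equational theory | Source |
|---|---|---|---|
| relations | product, complement, union | undecidable | [7] |
| relations | product, complement | linear time | Theorem 9.1 |
| languages | product, complement, union, constants | $\Pi^0_1$-complete | [8] |
| languages | product, complement | $\Pi^0_1$-complete | Theorem 9.2 |

Both theorems are about equations. In the absence of union and intersection, an inclusion is not an abbreviation for an equation, and Theorem 4.2 provides no procedure for inclusions of relations. It only shows that two normal expressions which are included in each other under all interpretations are identical. We have not determined the smallest alphabet, or the smallest number of variables, for which Theorem 9.2 holds.

## 10. Relationship with earlier work

**Complemented semigroups.** By [4], the finite algebras that are representable as complemented semigroups of relations form an undecidable class. Theorem 4.2 shows that equations see nothing of this difficulty: the variety generated by the representable algebras is defined by (1.4). Theorem 4.3 goes a little further. For instance, it implies that a disjunction of equations is valid only if one of its members is.

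**Counter-models built from terms.** For the positive calculus, Andréka and Bredikhin [1] refute an inclusion in a model that is read off one of the two terms. Lemma 3.3 follows the same principle, with one point for each variable occurrence. In their setting it is enough to add edges, whereas the relative sum obliges us to prescribe whole rows.

Extending a partial model step by step, as in Theorem 4.3, is a standard method for relation algebras; see Hirsch and Hodkinson [3]. The idea of points that stand for small sets or for their complements goes back to Church's models of set theory with a universal set [2].

**Languages with complement.** Nakamura and Sin'ya [9] study language validity when complement is applied to variables only, and prove a completeness theorem for products of literals. Nakamura [8] shows that Kleene algebra with this restricted complement is PSPACE-complete, and that unrestricted complement makes it $\Pi^0_1$-complete, with or without star. That paper evaluates terms as relations on the positions of a word, a point of view we also take in Section 6. Theorem 9.2 removes union and the constants from the undecidable signature; Lemmas 5.2 and 6.3 are what replaces them.

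The description of a computation by windows of three symbols is classical, and is used for regular expressions by Meyer and Stockmeyer [6]. The self-generating sequences of Section 7.1 are a variant of Wang's lag systems [12]. For background on machines with a $\Sigma^0_1$-complete halting problem, see [5].
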